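\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[textwidth=6.1in,textheight=8.9in,centering]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\HZ}{H\underline{\mathbb Z}}
\newcommand{\HA}{H\underline A}
\newcommand{\Rc}{R_{\mathrm{cyc}}}
\newcommand{\Ver}{\mathsf V}
\newcommand{\res}{\operatorname{res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\coker}{\operatorname{coker}}
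\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TF}{\operatorname{TF}}

\begin{document}
\title[Perfectoid THH by localization]{The $RO(C_{p^n})$-graded Tambara functor of perfectoid THH by localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhang's computation of the $RO(C_{p^n})$-graded Tambara functor and the cyclotomic restriction of $\THH(R;\Z_p)$, for $R$ a perfect $\F_p$-algebra or a $p$-torsionfree perfectoid ring. The homotopy groups are the cohomology of a two-term complex of localizations of one explicitly presented ring, and the operations are read off from their values on its generators. The same argument covers both classes of rings.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

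Fix a prime $p$ and a ring $R$ which is either a perfect $\F_p$-algebra or a $p$-torsionfree perfectoid ring. Write
\[
X=\THH(R;\Z_p),\qquad \pi_V^HX=[S^V,X]^H,\qquad A=W(R^\flat).
\]
Let $\varphi$ be the Frobenius of $A$, let $\xi$ generate the kernel of Fontaine's map $\theta:A\to R$, and put $\xi_i=\varphi^i(\xi)$. Zhang \cite[Theorem~1.1]{Zhang} determined all the groups $\pi_V^HX$ for cyclic $p$-groups $H$, together with the operations between them. We obtain this result from the graded ring
\[
P_n=A[a_0,u_0,\dots,a_n,u_n]\big/(a_0u_0-\xi_0,\ \dots,\ a_nu_n-\xi_n,\ a_0a_1\cdots a_n).
\]
When $p=2$ and $n\ge1$, we include in $P_n$ one more generator $a_\sigma$, subject to $a_\sigma^2=a_0\cdots a_{n-1}$ and $a_\sigma a_n=0$. The grading and the standard degrees are defined at the end of this introduction.

\begin{theorem}\label{thm:main}
Let $G=C_{p^n}$ with $n\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
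\item For a standard degree $U$ with $\dim U^G$ even, $\pi_U^GX$ and $\pi_{U-1}^GX$ are the kernel and the cokernel of the difference map
\[
\bigoplus_{i=0}^{n}P_n\bigl[(a_0\cdots a_{i-1}u_{i+1}\cdots u_n)^{-1}\bigr]_U
\longrightarrow
\bigoplus_{i=0}^{n-1}P_n\bigl[(a_0\cdots a_{i}u_{i+1}\cdots u_n)^{-1}\bigr]_U
\]
\textup(Proposition~\ref{prop:groups}\textup). Proposition~\ref{prop:green} gives the products, restrictions, transfers and Weyl actions, and Proposition~\ref{prop:cyc} gives cyclotomic restriction. Propositions~\ref{prop:ghost}, \ref{prop:generators} and~\ref{prop:norms} give the norms. Lemma~\ref{lem:frames} carries all of these formulas to every degree in $RO(G)$.
\item If $R$ is a perfect $\F_p$-algebra, the graded Tambara functor of $X$ is also obtained from that of $\HZ$ over $C_{p^{n+1}}$ by inverting an Euler class and extending coefficients to $W(R)$ \textup(Proposition~\ref{prop:HZ}\textup).
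\end{enumerate}
\end{theorem}

The proof starts from the known integer-graded homotopy of the fixed points of $X$. A two-case induction shows that $P_n$ agrees with $\pi_\star^GX$ in a range of degrees. This range is cofinal for each localization in the theorem, and Mayer--Vietoris squares recover $X$ from these localizations. Every coordinate of a homotopy class is then a fraction in the generators, so it is enough to evaluate the operations on the generators.

The proof in \cite{Zhang} reaches the same complex through a zigzag of homotopy fixed-point and Tate spectra. It uses the Tate orbit lemma, the representation-graded $\operatorname{TC}^-$ and $\operatorname{TP}$ of \cite{SulNorms}, and the Breuil--Kisin twist with its Frobenius. It constructs norms on the zigzag by means of indexing systems. In characteristic $p$ it relies on the separate computation for $\HZ$ in \cite{ZhangHZ}. Our deduction from the integer-graded groups needs none of these.

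Several ingredients are due to others. Gerhardt \cite{Ger} and Angeltveit--Gerhardt \cite{AG} computed representation-graded $\operatorname{TR}$ of $\F_p$ and introduced the coordinates $d_i$ used below. The classes $a_i,u_i$, the relation $a_iu_i=\xi_i$ up to a unit, and the passage through $\TF$ are Sulyma's \cite{SulSlice,SulTF}. They extend the gold relation of Hill--Hopkins--Ravenel \cite{HHRgold}. Proposition~\ref{prop:sorted} is the easy range of the calculation in \cite{SulTF}, and we prove it directly. Covering by loci on which either an Euler class or a Thom class is invertible is an idea used by Balmer--Gallauer for permutation modules \cite{BG}. The squares themselves are variants of the Tate squares of \cite{GM}.

The norm in degree zero is Angeltveit's \cite{Ang}, and its expression by $\delta$ is due to Borger and Sulyma \cite{Ang,SulPrisms}. The relation between norms and Adams operations is from \cite{SulNorms}. From \cite{Zhang} we keep the treatment of the sign representation and of Weyl actions, the detection of norms by geometric fixed points, the additivity argument for norms in shifted degrees, and the use of the restriction tower in part (ii). The formula for the norm of a boundary class is also Zhang's, who credits its Euler factor to Balderrama. Here it comes from an identity between maps of spaces.

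We now fix conventions. As in \cite{Zhang}, $X$ is the $p$-completion of $R\otimes\T$, where $\T$ is the circle group \cite{ABGHLM}. On each $C_{p^n}$ it is a connective genuine commutative ring. The cyclotomic equivalence $\Phi^{C_p}X\simeq X$ is one of genuine commutative rings. It comes from the diagonal $R\otimes(Z/C_p)\to\Phi^{C_p}(R\otimes Z)$, which is natural in the free $C_p$-space $Z$. We identify $\T/C_p$ with $\T$ by the $p$th power map. Cyclotomic restriction $\Rc$ applies $\Phi^{C_p}$ to a class and then uses this equivalence. Euler classes are written $a_W\in\pi_{-W}$, and $x^+=\max(x,0)$.

Let $\lambda(k)$ be the complex character of $\T$ of weight $k$. Put
\[
\lambda_j=\lambda(p^j),\qquad \lambda_{-1}=0,\qquad e_j=\lambda_j-\lambda_{j-1},\qquad
U_d=\sum_{j=0}^nd_je_j\quad(d\in\Z^{n+1}).
\]
Thus $d_j$ is the complex dimension of the $C_{p^j}$-fixed part of $U_d$, and $\lambda_n$ is trivial on $G=C_{p^n}$. Any two complex-linear isomorphisms of representations are homotopic, so complex degrees involve no signs. For $p=2$ and $n\ge1$, let $\sigma$ be the sign representation of $G$, with $2\sigma=\lambda_{n-1}$. The generators $u_j$, $a_j$, $a_\sigma$ of $P_n$ have degrees $e_j$, $-e_j$, $-\sigma$.

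Following \cite{Zhang}, a degree $V$ is \emph{natural} if $\dim V^G$ is even and \emph{shifted} otherwise. The \emph{standard} natural degrees are the $U_d$ and, when $\sigma$ is defined, the $U_d-\sigma$. The standard shifted degrees are obtained from these by subtracting $1$. We view a class of degree $U-1$ as a map $S^U\to S^1\wedge X$.

Section~\ref{sec:classes} constructs the generators and the localization diagram. Section~\ref{sec:tambara} proves part (i), and Appendix~\ref{app:HZ} proves part (ii).

\section{Euler classes, Thom classes and localization}\label{sec:classes}

\subsection{Integer degrees}
We use the following known results. Write $F$ and $\Ver$ for the Frobenius and Verschiebung of Witt vectors.

\begin{theorem}\label{thm:input}
Let $R$ be a perfectoid ring.
\begin{enumerate}
\item \cite[Section~3]{BMS1} The element $\xi$ is a nonzerodivisor in the Jacobson radical of $A$. There are surjective ring maps $\theta_r:A\to W_r(R)$, compatible with truncation, with $\theta_1=\theta$ and $F\theta_{r+1}=\theta_r\varphi$. The maps $\theta_{j+1}\varphi^{-j}$ induce isomorphisms $A/(\xi_0\cdots\xi_j)\cong W_{j+1}(R)$ and $A\cong\lim_FW_{j+1}(R)$.
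\item \cite[Theorem~3.3]{HM} We have $\pi_0^{C_{p^j}}X=W_{j+1}(R)$, and $\res$, $\tr$, $\Rc$ are $F$, $\Ver$ and truncation.
\item \cite[Theorem~6.1]{BMS2}, \cite[Proposition~7.21]{Mat}, \cite[Theorem~3.7]{And} The ring $\pi_*^{C_{p^j}}X$ is polynomial over $W_{j+1}(R)$ on a class of degree $2$. These generators can be chosen compatibly with $\res$.
\end{enumerate}
\end{theorem}

So $\pi_0^{C_{p^j}}X=A/(\xi_0\cdots\xi_j)$, restriction is the quotient map, and $\Rc$ is induced by $\varphi^{-1}$.

Fix $n$ and choose $\xi$ with $\theta_{n+1}(\xi)=\Ver(1)$. For a perfect $\F_p$-algebra we take $\xi=p$. In general, for $n\ge1$, any preimage of $\Ver(1)$ generates $\ker\theta$. Indeed, write the preimage as $\xi'v$ with $\xi'$ a generator and $\theta_{n+1}(\xi')=\Ver(y)$. Then $\Ver(1)=\Ver(y\,\theta_n(\varphi v))$, so $\theta(\varphi v)$ is a unit, and hence so is $v$. This choice and the identity $F\Ver=p$ give
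\begin{equation}\label{eq:xi}
\xi_j=\tr_{C_{p^{j-1}}}^{C_{p^j}}(1),\qquad \xi_j\equiv p\pmod{\xi_0\cdots\xi_{j-1}}\qquad(1\le j\le n).
\end{equation}
We use the same $\xi$ for all subgroups and quotients of $G$.

\subsection{The generators}
For a $\T$-spectrum $Y$, let $\TF(Y)=\holim_jY^{C_{p^j}}$, the limit along $\res$. For a virtual $\T$-representation $V$, put $\TF_V=\pi_0\TF(S^{-V}\wedge X)$. These groups form a graded ring on which $\Rc$ acts as a ring map. By Theorem~\ref{thm:input}, $\TF_*$ is polynomial over $A$ on a class of degree $2$, and it surjects onto $\pi_*X$.

\begin{lemma}\label{lem:TF}
Let $V$ be a virtual $\T$-representation, and let $U$ be a complex one.
\begin{enumerate}
\item For each $j\ge0$ there is a long exact sequence
\[
\cdots\to\TF_{V+\lambda_j}\xrightarrow{a_{\lambda_j}}\TF_V\xrightarrow{\res}\pi_V^{C_{p^j}}X\to\TF_{V+\lambda_j-1}\to\cdots.
\]
\item If $\dim U\le0$, then $\Rc$ is bijective on $\TF_U$ and on $\TF_{U-1}$.
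\item If $\dim U^\T<0$, then $\TF_U=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $Y=S^{-V}\wedge X$ and $K=C_{p^j}$. For a finite group $C\supseteq K$ we have
\[
F(\T/K_+,Y)^C\simeq F((\T/K\times\T/C)_+,Y)^\T\simeq F(\T/C_+,Y^K).
\]
The homotopy colimit of the circles $\T/C_{p^m}$ has reduced homology $\Z[1/p]$, and $Y^K$ is $p$-complete. Hence $\TF(F(\T/K_+,Y))\simeq Y^K$. Now use the cofiber sequence $\T/K_+\to S^0\to S^{\lambda_j}$.

(b) Let $Y=S^{-U}\wedge X$. Its underlying spectrum is connective. The fiber of $\Rc$ is $\TF(E\T_+\wedge Y)$, and we show that it is $1$-connective. Since $\T_+\wedge Y\simeq\Sigma F(\T_+,Y)$, the proof of (a) identifies $\TF(\T_+\wedge Y)$ with the suspension of the underlying spectrum of $Y$. The quotient $E\T_+/\T_+$ has free cells of dimension at least $2$. So its smash product with $Y$ has $2$-connective fixed points, and the limit of these is $1$-connective.

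(c) The underlying homotopy of $X$ is even, so $a_{\lambda_0}$ is injective in complex degrees by (a). As $\Rc(a_{\lambda_0})=1$, we have $\Rc(x)=\Rc(a_{\lambda_0}^mx)$ for every $m$. By (b), $\Rc$ is therefore injective in every complex degree. An iterate of $\Rc$ embeds $\TF_U$ in $\TF_{U^\T}=0$.
\end{proof}

\begin{definition}\label{def:generators}
Put $a_0=a_{\lambda_0}$. For $j\ge1$, let $a_j\in\TF_{-e_j}$ be the class of the map $S^{\lambda_{j-1}}\to S^{\lambda_j}$, $z\mapsto z^p$. Thus $a_{\lambda_j}=a_0\cdots a_j$.

By Lemma~\ref{lem:TF}(a), $a_0$ maps $\TF_{e_0}$ isomorphically onto $\xi A$. Define $u_0\in\TF_{e_0}$ by $a_0u_0=\xi$. For $j\ge1$ we have $\dim e_j=0$, so by Lemma~\ref{lem:TF}(b) there is a unique $u_j\in\TF_{e_j}$ with $\Rc(u_j)=u_{j-1}$.
\end{definition}

These definitions give
\begin{equation}\label{eq:Rgen}
\Rc(a_0)=1,\quad \Rc(u_0)=\varphi^{-1}(\xi),\qquad \Rc(a_j)=a_{j-1},\quad\Rc(u_j)=u_{j-1}\quad(j\ge1).
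\end{equation}

\begin{lemma}\label{lem:generators}
We have $a_ju_j=\xi_j$ for all $j$. For $1\le j\le n$, the class $u_j$ restricts to $1$ on $C_{p^{j-1}}$. The restriction $\beta$ of $u_0$ to the trivial group generates $\pi_2X$.
\end{lemma}

\begin{proof}
The first claim follows by induction from \eqref{eq:Rgen}, because $\Rc=\varphi^{-1}$ on $\TF_0=A$.

On $C_{p^j}$, the map $a_j$ wraps each of $p$ sectors once around $S^2$, and the group permutes the sectors. So $a_j$ is the transfer from $C_{p^{j-1}}$ of the identity of $S^2$. The projection formula gives $\Ver(\res u_j)=a_ju_j=\xi_j=\Ver(1)$, and $\Ver$ is injective.

For the last claim, Lemma~\ref{lem:TF}(a) gives an exact sequence
\[
0\to\TF_2\xrightarrow{a_0}\TF_{2-\lambda_0}\to R\to\TF_1=0.
\]
By Lemma~\ref{lem:TF}(b), the middle term is a free $A$-module on one class $w$. The kernel of its map to $R$ is then $\xi Aw=a_0Au_0w$, so $\TF_2=Au_0w$. Since $\TF_2$ surjects onto $\pi_2X$, the class $\beta$ is a generator.
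\end{proof}

\subsection{Sorted degrees}
Call $d\in\Z^{n+1}$ \emph{sorted} if there are no indices $j<k$ with $d_j>0>d_k$. Put
\[
m_d=\prod_{j=0}^n u_j^{d_j^+}a_j^{(-d_j)^+}.
\]
The ring $A[a_j,u_j]/(a_ju_j-\xi_j)$, with $0\le j\le n$, is free over $A$ on these monomials.

\begin{proposition}\label{prop:sorted}
If $d$ is sorted, then $\TF_{U_d}$ is a free $A$-module on $m_d$, and $\TF_{U_d-1}=0$.
\end{proposition}

\begin{proof}
We induct on $\sum_j(j+1)|d_j|$. The case $d=0$ is known, so let $d\neq0$.

If $d_0\le0$, then $\Rc$ is a semilinear bijection in both degrees. It carries $m_d$ to $m_{(d_1,\dots,d_n,0)}$, and the induction hypothesis applies.

If $d_0>0$, then all $d_j\ge0$. Put $d'=(d_0-1,d_1,\dots,d_n)$. Lemma~\ref{lem:TF}(a) and the induction hypothesis give an exact sequence
\[
0\to\TF_{U_d}\xrightarrow{a_0}A\,m_{d'}\to R\,\beta^{d_0-1}\to\TF_{U_d-1}\to0.
\]
By Lemma~\ref{lem:generators}, $m_{d'}$ maps to $\beta^{d_0-1}$. So the last group vanishes, and the image of $a_0$ is $\xi Am_{d'}=a_0Am_d$.
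\end{proof}

Restricting the generators to $G=C_{p^n}$ defines a ring map $P_n\to\pi_\star^GX$. Indeed, $a_0\cdots a_n=a_{\lambda_n}$ vanishes on $G$. For $p=2$ we have $a_\sigma^2=a_{\lambda_{n-1}}$, and $a_\sigma a_n=0$ because $a_n$ is a transfer from $\ker\sigma$.

\begin{proposition}\label{prop:range}
Suppose that $d$ and $d+(1,\dots,1)$ are sorted, and let $U=U_d$. Then $(P_n)_U\to\pi_U^GX$ is bijective and $\pi_{U-1}^GX=0$.
\end{proposition}

\begin{proof}
Use Lemma~\ref{lem:TF}(a) with $j=n$. The groups $\TF_{U+\lambda_n-1}$ and $\TF_{U-1}$ vanish by Proposition~\ref{prop:sorted}, and $\TF_{U+\lambda_n-2}$ vanishes by Lemma~\ref{lem:TF}(c). Hence $\pi_{U-1}^GX=0$, and $\pi_U^GX$ is the cokernel of $a_0\cdots a_n:\TF_{U+\lambda_n}\to\TF_U$. By Proposition~\ref{prop:sorted}, this cokernel is $(P_n)_U$.
\end{proof}

\subsection{The localization diagram}
For a class $z$ of complex degree, the telescope $X[z^{-1}]$ is an idempotent commutative $X$-algebra in $G$-spectra, with homotopy $(\pi_\star X)[z^{-1}]$. We do not put norms on it. A map between two idempotent algebras is unique up to contractible choice, so all diagrams of such localizations commute. Put
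\begin{gather*}
s_i=a_0\cdots a_{i-1},\qquad t_i=u_{i+1}\cdots u_n,\\
X_i=X[(s_it_i)^{-1}]\quad(0\le i\le n),\qquad X_{i,i+1}=X[(s_{i+1}t_i)^{-1}]\quad(0\le i<n).
\end{gather*}
We call these the \emph{vertices} and the \emph{edges}. Let $E_i$ be the universal space for the family of subgroups of $C_{p^i}$, and let $\widetilde E_i$ be the cofiber of $E_{i+}\to S^0$. Since $s_{i+1}=a_{\lambda_i}$, inverting $s_{i+1}$ is smashing with $\widetilde E_i$.

\begin{proposition}\label{prop:zigzag}
The $X$-module $X$ is the limit of $X_0\to X_{0,1}\leftarrow X_1\to\cdots\leftarrow X_n$. The boundary map belonging to the $i$th edge is, up to one overall sign, the composite
\begin{equation}\label{eq:boundary}
\partial_i:\widetilde E_i\wedge X[t_i^{-1}]\to S^1\wedge E_{i+}\wedge X[t_i^{-1}]\simeq S^1\wedge E_{i+}\wedge X\to S^1\wedge X.
\end{equation}
\end{proposition}

\begin{proof}
The class $t_i$ restricts to $1$ on $C_{p^i}$. So for any $X$-module $M$, the map $E_{i+}\wedge M\to E_{i+}\wedge M[t_i^{-1}]$ is an equivalence. Equivalently,
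\[
M\simeq M[t_i^{-1}]\times_{M[(s_{i+1}t_i)^{-1}]}M[s_{i+1}^{-1}].
\]
Take $M=X[(s_it_k)^{-1}]$ with $i<k$ and induct on $k-i$. This shows that $X[(s_it_k)^{-1}]$ is the limit of the part of the diagram from $X_i$ to $X_k$. For $i=0$ and $k=n$ we get the first claim. The parts to the left and to the right of the $i$th edge have limits $X[t_i^{-1}]$ and $X[s_{i+1}^{-1}]$. So the $i$th boundary map is that of the displayed pullback for $M=X$.
\end{proof}

\section{The \texorpdfstring{$RO(C_{p^n})$}{RO(Cpn)}-graded Tambara functor}\label{sec:tambara}

Throughout this section $G=C_{p^n}$.

\subsection{Homotopy groups}
We begin by reducing to standard degrees. A \emph{frame} for $V\in RO(G)$ is a $p$-local equivalence $f:S^{V_0}\to S^V$ with $V_0$ standard. It induces an isomorphism $f^*:\pi_V^GX\to\pi_{V_0}^GX$. Frames exist. Indeed, $V$ is a virtual sum of lines and of planes $\lambda(rp^j)$ with $p\nmid r$. The power map $z\mapsto z^r$ from $S^{\lambda_j}$ to $S^{\lambda(rp^j)}$ has degree $r$ on $C_{p^l}$-fixed points for $l\le j$, and degree $1$ for larger $l$.

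\begin{lemma}\label{lem:frames}
A $p$-local self-equivalence of $S^V$ with degree $q_j$ on $C_{p^j}$-fixed points acts on $\pi_V^GX$ as multiplication by
\[
\langle q\rangle=q_n+\sum_{j<n}\frac{q_j-q_{j+1}}{p^{n-j}}\,\xi_{j+1}\cdots\xi_n\in A/(\xi_0\cdots\xi_n).
\]
Products, $\res$, $\tr$, $\Rc$ and norms commute with pullback along equivalences of spheres. If such an equivalence $f$ has fixed-point degrees $q_j$, then those of $\res f$ and $\Phi^{C_p}f$ are $q_j$ and $q_{j+1}$. If $f$ is defined over $H=C_{p^h}$, those of $N_H^Gf$ are $q_{\min(j,h)}^{\,p^{n-\max(j,h)}}$.
\end{lemma}

\begin{proof}
The element of the $p$-local Burnside ring with marks $q_j$ is $q_n+\sum_{j<n}p^{j-n}(q_j-q_{j+1})[G/C_{p^j}]$. By \eqref{eq:xi}, $[G/C_{p^j}]$ maps to $\xi_{j+1}\cdots\xi_n$. The second claim is naturality. For the last claim, the $K$-fixed points of $N_H^GS^V$ are a smash product of $[G:HK]$ copies of the $(H\cap K)$-fixed points of $S^V$.
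\end{proof}

So a formula in standard degrees holds in all framed degrees after multiplication by a unit $\langle q\rangle$. Here $q_j$ is the ratio of the fixed-point degrees of two frames of the target: the chosen one and the one induced from the source.

\begin{definition}\label{def:complex}
For a standard natural degree $U$, let $\cA_i(U)$ and $\cT_i(U)$ be the degree $U$ parts of $P_n[(s_it_i)^{-1}]$ and $P_n[(s_{i+1}t_i)^{-1}]$. Let $C_G(U)$ be the two-term complex
\[
\Delta_U:\bigoplus_{i=0}^n\cA_i(U)\to\bigoplus_{i=0}^{n-1}\cT_i(U),
\]
whose $i$th component is the difference of the images of $x_i$ and $x_{i+1}$.
\end{definition}

These modules are cyclic. For $U=U_d$, the generators of $\cA_i(U)$ and $\cT_i(U)$ are
\begin{equation}\label{eq:monomials}
\prod_{j<i}a_j^{-d_j}\cdot u_i^{d_i^+}a_i^{(-d_i)^+}\cdot\prod_{j>i}u_j^{d_j}
\qquad\text{and}\qquad
\prod_{j\le i}a_j^{-d_j}\cdot\prod_{j>i}u_j^{d_j}.
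\end{equation}
In both rings $a_j=\xi_j/u_j$ for $j>i$. So with these generators
\begin{gather*}
\cA_i(U)=\begin{cases}A/(\xi_i\cdots\xi_n),&d_i\ge0,\\ A/(\xi_{i+1}\cdots\xi_n),&d_i<0,\end{cases}
\qquad\cT_i(U)=A/(\xi_{i+1}\cdots\xi_n),\\
(\Delta_Ux)_i=\xi_i^{d_i^+}x_i-\xi_{i+1}^{(-d_{i+1})^+}x_{i+1}.
\end{gather*}
For $U=U_d-\sigma$, multiply the generators by $a_\sigma$ and reduce every term modulo $\xi_n$. The substitution $a_j\mapsto1$, $u_j\mapsto\xi_j$ turns the generators into generators of fractional ideals. It identifies $C_G(U)$ with the complex of \cite[Section~3.2]{Zhang}, once the Breuil--Kisin line there is trivialized.

\begin{proposition}\label{prop:groups}
For every standard natural degree $U$,
\[
\pi_U^GX=\ker\Delta_U,\qquad \pi_{U-1}^GX=\coker\Delta_U.
\]
The class of $(w_i)$ in the cokernel is $\sum_i\partial_iw_i$.
\end{proposition}

\begin{proof}
Let $L$ be a vertex or an edge. By Proposition~\ref{prop:zigzag}, it suffices to show that $\pi_U^GL$ is $\cA_i(U)$ or $\cT_i(U)$, and that $L$ has no homotopy in shifted degrees.

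First let $U=U_d$. Multiplying by a high power of $s_it_i$ or $s_{i+1}t_i$ makes $d_j$ negative for $j<i$ and positive for $j>i$. Proposition~\ref{prop:range} applies to such degrees, and the claims for $U$ and $U-1$ follow by passing to the colimit.

Now let $n\ge1$ and $H=C_{p^{n-1}}$. On $H$ we have $u_n=1$ and $s_n=0$. So the last vertex and the last edge restrict to zero, and the others restrict to the vertices and edges for $H$. The generators \eqref{eq:monomials} restrict to the corresponding generators. With the projection formula and \eqref{eq:xi}, this shows:
\begin{equation}\label{eq:local}
\res:\pi_{U_d}^GL\to\pi_{U_d}^HL\ \text{ is the quotient map},\qquad
\tr:\pi_{U_d}^HL\to\pi_{U_d}^GL\ \text{ is multiplication by }\xi_n.
\end{equation}
In particular $\tr$ is injective. For $p=2$, the cofiber sequence $G/H_+\to S^0\to S^\sigma$ now gives $\pi^G_{U_d-\sigma}L=a_\sigma\cdot(\pi_{U_d}^GL)/\xi_n$ and $\pi^G_{U_d-\sigma-1}L=0$.
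\end{proof}

\subsection{Products, restrictions, transfers, and Weyl actions}
We write $x_i\in\cA_i(U)$ for the coordinates of $x\in\pi_U^GX$. It is enough to describe $\res$ and $\tr$ for the subgroup $H$ of index $p$.

\begin{proposition}\label{prop:green}
\begin{enumerate}
\item For $x,y$ of natural degree and $w\in\cT_i(U)$, we have $(xy)_i=x_iy_i$ and $x\,\partial_iw=\partial_i(x_iw)$, with products taken in the localizations of $P_n$. Two classes of shifted degree have product zero.
\item Let $K<G$ and $V\in RO(G)$. A generator of $G$ acts on $\pi_V^KX$ by $(-1)^s$, where $s$ is the multiplicity of $\sigma$ in $V$, and $s=0$ for odd $p$.
\item In degrees $U_d$ and $U_d-1$, the map $\res_H^G$ drops the last coordinate and reduces the others. The map $\tr_H^G$ multiplies each coordinate by $\xi_n$ and appends a zero.
\item Let $p=2$ and $U=U_d$. There are exact sequences of complexes
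\begin{gather*}
0\to C_H(U)\xrightarrow{\tr}C_G(U)\xrightarrow{a_\sigma}C_G(U-\sigma)\to0,\\
0\to C_G(U+\sigma)\xrightarrow{a_\sigma}C_G(U)\xrightarrow{\res}C_H(U)\to0.
\end{gather*}
Their connecting maps are $\res:\pi_{U-\sigma}^GX\to\pi_{U-1}^HX$ and $\tr:\pi_U^HX\to\pi_{U+\sigma-1}^GX$. The remaining maps, $\tr:\pi_{U-1}^HX\to\pi_{U-\sigma}^GX$ and $\res:\pi_{U+\sigma-1}^GX\to\pi_U^HX$, are zero.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The maps $X\to X_i$ are ring maps and the $\partial_i$ are $X$-linear. The map $X\to\prod_iX_i$ is zero on shifted classes and injective in natural degrees. This gives the last claim.

(b) A path in $\T$ shows that the generator acts on $X$, and on the sphere of each plane $\lambda(k)$, by a map $K$-homotopic to the identity. On $S^\sigma$ it acts by a reflection, and $K$ acts trivially there.

(c) This is \eqref{eq:local}.

(d) Smash the cofiber sequence $G/H_+\to S^0\to S^\sigma$, and its dual, with the fiber sequence $X\to\prod X_i\to\prod X_{i,i+1}$. The vertices and edges have no shifted homotopy, so we get the two short exact sequences. Up to sign, their connecting maps are induced by the third maps in the cofiber sequences, which are $\res$ and $\tr$. The sign is immaterial, since (b) gives $\res=-\res$ and $\tr=-\tr$ in these degrees. The remaining two maps go from a shifted degree to a natural one and commute with $X\to\prod X_i$. So they vanish as in (a).
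\end{proof}

\subsection{Cyclotomic restriction}

\begin{proposition}\label{prop:cyc}
Let $n\ge1$. In standard degrees, cyclotomic restriction is given on kernels and cokernels by
\[
(x_0,\dots,x_n)\mapsto(\varphi^{-1}x_1,\dots,\varphi^{-1}x_n),\qquad
[w_0,\dots,w_{n-1}]\mapsto[\varphi^{-1}w_1,\dots,\varphi^{-1}w_{n-1}].
\]
For $p=2$ it sends $a_\sigma$ to $a_\sigma$ if $n\ge2$, and to $1$ if $n=1$.
\end{proposition}

\begin{proof}
The statement about $a_\sigma$ follows by taking $C_p$-fixed points of $S^0\to S^\sigma$. The functor $\Phi^{C_p}$ preserves smash products and colimits. By \eqref{eq:Rgen}, for $i\ge1$ it carries the $i$th vertex and edge for $G$ to the $(i-1)$st vertex and edge for $G/C_p$. It also carries the generators \eqref{eq:monomials} to generators. Discarding the zeroth vertex and edge thus gives a map of fiber sequences, which is $\varphi^{-1}$ on coordinates.
\end{proof}

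\subsection{Norms}
Let $H=C_{p^h}<G$ and $N=N_H^G$. We first find the geometric fixed points of a norm, then the norms of the generators, and finally the norm of an arbitrary class.

\subsubsection{Ghost components}
For $0\le j\le n$, let $\gamma_j$ be $\Rc^j$ followed by restriction to the trivial group $C_1$. Put $\varpi_j=\theta\varphi^{-j}(\xi)$ for $1\le j\le n$. Then $\gamma_j=\theta\varphi^{-j}$ on $A$, and \eqref{eq:Rgen} and Lemma~\ref{lem:generators} give
\begin{equation}\label{eq:gamma}
\gamma_j(a_i)=1\quad(i<j),\qquad
\gamma_j(u_i)=\begin{cases}1,&j<i,\\ \beta,&j=i,\\ \varpi_{j-i},&j>i.\end{cases}
\end{equation}
So $\gamma_j$ factors through the $j$th vertex. For $x$ of degree $U_d$, we get $\gamma_j(x)=\theta\varphi^{-j}(x_j)\beta^{d_j}$ if $d_j\ge0$, and $\gamma_j(x)=0$ otherwise. In degree $U_d-\sigma$ the same formula holds for $j=n$, and $\gamma_j=0$ for $j<n$.

\begin{lemma}\label{lem:injective}
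If $R$ is $p$-torsionfree, then the $\varpi_j$ are nonzerodivisors, and $(\gamma_0,\dots,\gamma_n)$ is injective in natural degrees.
\end{lemma}

\begin{proof}
For $i<j\le n$, the element $\xi_i$ divides $p$ in $A/\xi_j\cong R$ by \eqref{eq:xi}. So it acts injectively on $A/\xi_j$. For $i=0$ this is the claim about $\varpi_j$. It also follows that $\xi_i$ acts injectively on $\cT_i(U)$, which is filtered by such modules.

Suppose that all $\gamma_j(x)$ vanish. Then $x_n=0$. If $x_{i+1}=0$, then $\xi_i^{d_i^+}x_i=0$ in $\cT_i(U)$, so $x_i$ is divisible by the annihilator of $\cT_i(U)$. This gives $x_i=0$ unless $U=U_d$ and $d_i\ge0$. In that case $x_i=c\,\xi_{i+1}\cdots\xi_n$, and $0=\gamma_i(x)=p^{n-i}\theta\varphi^{-i}(c)\beta^{d_i}$. So $\xi_i$ divides $c$, and again $x_i=0$.
\end{proof}

Let $\psi^m$ be the endomorphism of the underlying ring spectrum of $X$ induced by the $m$th power map of $\T$.

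\begin{proposition}\label{prop:ghost}
The map $\psi^m$ is multiplication by $m^k$ on $\pi_{2k}X$, and
\[
\Rc N_H^G=N_{H/C_p}^{G/C_p}\Rc\quad(h\ge1),\qquad \Rc N_{C_1}^G=N_{C_1}^{G/C_p}\psi^p.
\]
Let $x\in\pi_V^HX$ with $V$ natural, and let $f$ be a frame for $\Ind_H^GV$. Orient each fixed space of $\Ind_H^GV$ as a sum of copies of a fixed space of $V$. Then
\begin{equation}\label{eq:ghost}
\gamma_j(f^*Nx)=\deg(f^{C_{p^j}})\cdot
\begin{cases}(\gamma_jx)^{p^{n-h}},&j\le h,\\ (\psi^{p^{j-h}}\gamma_hx)^{p^{n-j}},&j>h.\end{cases}
\end{equation}
For $p$-torsionfree $R$, this determines $Nx$.
\end{proposition}

\begin{proof}
The $m$th power map is the pinch map to a wedge of $m$ circles followed by the fold map. The wedge gives the $m$-fold completed tensor power of $X$ over $R$, whose $\pi_2$ is the sum of $m$ copies of $\pi_2X$. So $\psi^m\beta=m\beta$, and $\psi^m$ is a map of $R$-algebras.

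For $h\ge1$, the diagonal identifies $\Phi^{C_p}N_H^G$ with $N_{H/C_p}^{G/C_p}\Phi^{C_p}$, compatibly with the multiplications \cite[Theorem~2.35]{ABGHLM}. This gives the first identity. By transitivity, the second reduces to $G=C_p$. The multiplication $N_{C_1}^{C_p}X\to X$ is induced by the action map $C_p\times\T\to\T$. By naturality of the diagonal, its geometric fixed points are induced by the map of orbit spaces $\T\to\T/C_p$. This map gives $\psi^p$.

Iterate these identities and restrict to $C_1$. There a norm becomes a product of conjugates, and Proposition~\ref{prop:green}(b) makes this a power. We obtain \eqref{eq:ghost}. The degree $\Ind_H^GV$ is natural, so Lemma~\ref{lem:injective} gives the last claim.
\end{proof}

\subsubsection{Norms of the generators}
By transitivity we may take $h=n-1$ here. For $0\le i\le n-1$ we have
\[
\Ind_H^G\lambda_i=\bigoplus_{a=0}^{p-1}\lambda(p^i+ap^{n-1}).
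\]
Frame this degree by the power maps on its summands. The frame has degree $r_i$ on $C_{p^j}$-fixed points for $j\le i$, and degree $1$ for $j>i$, where
\[
r_i=\prod_{a=0}^{p-1}(1+ap^{n-1-i})\quad(-1\le i<n-1),\qquad r_{n-1}=(p-1)!.
\]
We frame $\Ind_H^Ge_i$ accordingly and omit the frames from the notation. Put $\varpi_0=p$ and $\delta(c)=(\varphi(c)-c^p)/p$.

\begin{proposition}\label{prop:generators}
Let $[G:H]=p$. We have $N(a_W)=a_{\Ind W}$. In particular, $N(a_{\lambda_i})=a_{\lambda_i}^p$ for $i<n-1$, and $N(a_\sigma)=a_{\lambda_{n-2}}$ for the sign representation of $H$. For $c\in A$,
\[
N(c)=\varphi(c)-\xi_n\delta(c),\qquad N(u_i)=\kappa_iu_i^p\quad(i<n-1),\qquad N(u_{n-1})=\kappa_{n-1}u_{n-1}^pu_n,
\]
where the $\kappa_i$ are the following units of $A/(\xi_0\cdots\xi_n)$. If $R$ is a perfect $\F_p$-algebra, then $\kappa_i=r_i/r_{i-1}$. If $R$ is $p$-torsionfree, then $\kappa_i$ is determined by
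\[
\gamma_j(\kappa_i)=\begin{cases}
r_i/r_{i-1},&j<i,\\ r_i,&j=i,\\ 1,&i<j<n,\\ \varpi_{n-1-i}/\varpi_{n-i}^p,&j=n.\end{cases}
\]
\end{proposition}

\begin{proof}
The norm of $S^0\to S^W$ is $S^0\to S^{\Ind W}$, and power maps preserve Euler classes. This proves the claims about $a_W$.

The class $N(u_i)$ has standard degree $pe_i$ for $i<n-1$, and $pe_{n-1}+e_n$ for $i=n-1$. By Proposition~\ref{prop:range}, the homotopy group in this degree is free over $A/(\xi_0\cdots\xi_n)$ on the displayed monomial. So the coefficient $\kappa_i$ exists and is unique.

Let $R$ be $p$-torsionfree. Apply $\gamma_j$ to the equation defining $\kappa_i$, using \eqref{eq:gamma} and \eqref{eq:ghost}. For $j<n$ the factor $\gamma_j(u_i)^p$ cancels and leaves the degree of the frame. For $j=n$ we get $\varpi_{n-1-i}=\gamma_n(\kappa_i)\varpi_{n-i}^p$, multiplied by $\beta$ when $i=n-1$. As $\gamma_0(\kappa_i)$ is a unit and $\xi$ lies in the Jacobson radical, $\kappa_i$ is a unit. By \eqref{eq:xi}, the element $\varphi(c)-\xi_n\delta(c)$ has ghost components $\gamma_j(c)^p$ for $j<n$, and $\gamma_{n-1}(c)$ for $j=n$. These are the components of $N(c)$.

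Let $R$ be a perfect $\F_p$-algebra, so that $\xi_j=p$ and $\langle q\rangle=q_0$. Let $N'$ be the norm from $G$ to $C_{p^{n+1}}$, with constants $\kappa_i'$. The restriction of $N'(x)$ to $G$ is $x^p$, pulled back along the frame. The frame for the degree of $N'(u_{i+1})$ has underlying degree $r_i/r_{i-1}$. Therefore
\[
N'(\varphi c)\equiv\varphi(c)^p,\qquad \kappa'_{i+1}\equiv r_i/r_{i-1}\pmod{p^{n+1}}.
\]
Now apply $\Rc N'=N\Rc$. The functor $\Phi^{C_p}$ carries the frames for $N'$ to those for $N$, and $\Rc$ is $\varphi^{-1}$ modulo $p^{n+1}$ on coefficients. So $N(c)=c^p=\varphi(c)-p\delta(c)$ and $\kappa_i=r_i/r_{i-1}$.
\end{proof}

\subsubsection{Norms of arbitrary classes}
Let $H=C_{p^h}$ again be any proper subgroup. A \emph{word} in $\pi_\star^HX$ is a product of an element of $A$, Euler classes and classes $u_j$. Multiplicativity, transitivity and Proposition~\ref{prop:generators} give the norm of every word.

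Substitute $a_j=a_{\lambda_j}/a_{\lambda_{j-1}}$ in \eqref{eq:monomials}. Then every element of a vertex or edge group for $H$ becomes a fraction $y/z$ of words. At the $i$th vertex, $z$ is a product of classes $a_{\lambda_j}$ with $j<i$ and $u_j$ with $j>i$. At the $i$th edge, $a_{\lambda_i}$ is allowed as well. Put $\bar\rho=\mathbb R[G/H]-1$.

\begin{proposition}\label{prop:norms}
Let $U$ be a standard natural degree for $H$.
\begin{enumerate}
\item Let $x\in\pi_U^HX$ have coordinates $x_i=y_i/z_i$. For $0\le l\le n$, the $l$th coordinate of $Nx$ is $N(y_i)/N(z_i)$, where $i=\min(l,h)$.
\item The norm is additive on $\pi_{U-1}^HX$. For $0\le i<h$ and $y/z\in\cT_i(U)$,
\[
N\bigl(\partial_i(y/z)\bigr)=\partial_i\bigl(a_{\bar\rho}\,N(y)/N(z)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first check that the denominators are invertible. For $j<h$, the class $N(a_{\lambda_j})$ is a unit times a power of $a_{\lambda_j}$. The class $N(u_j)$ is a unit times a monomial in the $u_k$ with $k\ge j$. So a denominator allowed at the vertex $\min(l,h)$ for $H$ has invertible norm at the vertex $l$ for $G$. Likewise, a denominator allowed at the $i$th edge has invertible norm at the $i$th edge.

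(a) There is an allowed denominator $z'$ with $z'z_ix=z'y_i$ in $\pi_\star^HX$. Apply $N$ and divide by $N(z'z_i)$.

(b) For index $p$, the difference $N(x+x')-N(x)-N(x')$ is a sum of transfers of products of $p$ conjugates of $x$ and $x'$. These products vanish by Proposition~\ref{prop:green}(a). Induction preserves shifted degrees, so additivity follows for every index.

For the formula, let $Y=F(E_{i+},X)$. This is a genuine commutative ring under $X$, and $E_{i+}\wedge X\simeq E_{i+}\wedge Y$. The class $t_i$ is invertible in $Y$, since it restricts to $1$ on $C_{p^i}$. Hence $\partial_i$ factors through the map $\partial:\widetilde E_i\wedge Y\to S^1\wedge X$ defined by the same composite as in \eqref{eq:boundary}.

Let $E$ be the restriction of $E_i$ to $H$, and let $E'=\operatorname{Map}_H(G,E)$, so that $N(E_+)=E'_+$. Because $i<h$, the $G$-space $E'$ is again a model for $E_i$. Write the points of the unreduced suspension $\widetilde E$ as $[t,v]$, and let $b:\widetilde E\to S^1\wedge E_+$ send $[t,v]$ to $t\wedge v$. Define $b'$ on $\widetilde E'$ in the same way. The diagonal on the suspension coordinate gives a map under $S^0$,
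\[
c:\widetilde E'\to N\widetilde E,\qquad [t,(v_g)_g]\mapsto([t,v_g])_g.
\]
It is a $G$-equivalence. Indeed, on both sides the $K$-fixed points are contractible for $K\le C_{p^i}$ and equal to $S^0$ otherwise. Directly from the definitions,
\begin{equation}\label{eq:diagonal}
N(b)\circ c=(\operatorname{diag}\wedge1)\circ b':\widetilde E'\to S^{\mathbb R[G/H]}\wedge E'_+,
\end{equation}
where $\operatorname{diag}:S^1\to S^{\mathbb R[G/H]}$ is the suspension of $a_{\bar\rho}$.

For $w\in\pi_U^H(\widetilde E\wedge Y)$, define $Nw$ in $\pi_{\Ind U}^G(\widetilde E'\wedge Y)$ by using $c^{-1}$ and the multiplication $NY\to Y$. The map $X\to Y$ respects the multiplications, so \eqref{eq:diagonal} gives $N(\partial w)=a_{\bar\rho}\,\partial(Nw)$. For the same reason, this norm extends that of $X$ and satisfies $N(zw)=N(z)N(w)$. If $w$ is the image of $y/z$, then $Nw$ is therefore the image of $N(y)/N(z)$. This proves the formula.
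\end{proof}

This completes the proof of Theorem~\ref{thm:main}(i) for both classes of rings.

\appendix
\section{Comparison with \texorpdfstring{$\HZ$}{HZ} for perfect \texorpdfstring{$\F_p$}{Fp}-algebras}\label{app:HZ}

Let $R$ be a perfect $\F_p$-algebra, so $A=W(R)$. Section~\ref{sec:tambara} already gives its Tambara functor and cyclotomic restriction, and only the comparison with $\HZ$ remains. We follow the approach of \cite[Appendix~C]{Zhang}, which builds on \cite{AN}.

Let $q:C_{p^{n+1}}\to G=C_{p^n}$ be the quotient map, and write $\widetilde H=q^{-1}(H)$. Let $\HA$ be the Eilenberg--Mac Lane spectrum of the constant Tambara functor $\underline A$ over $C_{p^{n+1}}$.

\begin{proposition}\label{prop:HZ}
There is an equivalence $\Phi^{C_p}\HA\simeq X$ of genuine commutative $G$-rings. For $H\le G$ and $V\in RO(H)$, it gives
\[
\pi_V^HX\cong\colim_m\ A\otimes\pi^{\widetilde H}_{q^*V-m\lambda_0}\HZ,
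\]
where the colimit is taken along $a_{\lambda_0}$ and is attained once $m\geq0$ and $2m>\dim V$. Products, restrictions, transfers and Weyl actions are the $A$-linear extensions of those of $\HZ$. For $H\le K\le G$, the norm is determined by Tambara reciprocity and
\[
N_H^K\bigl(c\otimes x/a_{\lambda_0}^m\bigr)=c^{[K:H]}\otimes N_{\widetilde H}^{\widetilde K}(x)\big/a^m_{\Ind_{\widetilde H}^{\widetilde K}\lambda_0}.
\]
\end{proposition}

\begin{proof}
Regard $Z_j=X^{C_{p^j}}$ as a genuine commutative $C_{p^{n+1}}$-ring through the residual action. The map from fixed points to geometric fixed points is a map of genuine commutative rings, so the maps $\Rc:Z_{j+1}\to Z_j$ are too. Let $Z$ be their homotopy limit.

By Proposition~\ref{prop:range}, $\pi_*^{C_{p^l}}X=W_{l+1}(R)[u_0\cdots u_l]$. By \eqref{eq:Rgen}, $\Rc(u_0\cdots u_l)=p\,u_0\cdots u_{l-1}$. So the towers of positive-degree homotopy groups are pro-zero. At every subgroup, $Z$ therefore has homotopy $W(R)$, concentrated in degree zero. The restrictions are the bijections $F$, and the Weyl actions are trivial. The double coset formulas then force $\underline\pi_0Z$ to be the constant Tambara functor $\underline A$. The homotopy category of Eilenberg--Mac Lane genuine commutative rings is equivalent to the category of Tambara functors \cite[Theorem~5.3]{Ull}. Hence $Z\simeq\HA$.

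The fiber of $Z_{j+1}\to Z_j$ is $(E\T_+\wedge X)^{C_{p^{j+1}}}$. Its geometric $C_p$-fixed points are $\Phi^{C_{p^{j+2}}}(E\T_+\wedge X)=0$. Homotopy orbits commute with limits of towers of connective spectra, so by isotropy separation $\Phi^{C_p}$ commutes with the limit defining $Z$. Thus
\[
\Phi^{C_p}\HA\simeq\Phi^{C_p}Z\simeq\Phi^{C_p}Z_0\simeq X.
\]

Geometric $C_p$-fixed points are computed by smashing with $S^{\infty\lambda_0}$, that is, by inverting $a_{\lambda_0}$. The cofiber of $S^{m\lambda_0}\to S^{\infty\lambda_0}$ has free cells of dimension at least $2m+1$, which gives the stated bound. Since $A$ is a filtered colimit of free abelian groups, $\pi_\star\HA=A\otimes\pi_\star\HZ$. Finally, $\Phi^{C_p}$ commutes with the operations between subgroups containing $C_p$. The formula for norms follows from $N(a_W)=a_{\Ind W}$ and from $N_{\widetilde H}^{\widetilde K}(c)=c^{[K:H]}$ in $\underline A$.
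\end{proof}

\end{document}
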